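# Power-law growth of the torque for steady solutions of the Taylor–Couette problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the torque carried by exact solutions of the Navier–Stokes equations between concentric rotating cylinders with no-slip walls. The ratio of this torque to its laminar value is the Nusselt number $Nu$. It is known to be at most of order the Reynolds number $Re$, and it grows as a power of $Re$ in experiments. To our knowledge, it has not been proved to be unbounded along any family of solutions. We show that for every $\gamma<1/34$ and all sufficiently large $Re$ there is a smooth, steady, unforced solution with $Nu\ge Re^{\gamma}$. The inner cylinder is thin and almost at rest, and the radius ratio tends to zero as a small power of $Re$. The solution is a finite-amplitude inertial wave that carries angular momentum between two Stokes layers, one on each cylinder.

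## 1. Introduction

This paper concerns the flow of a viscous fluid between two concentric cylinders. In cylindrical coordinates $(r,\vartheta,z)$, the fluid fills $r_i<r<r_o$ and satisfies
$$
\mathbf u\cdot\nabla\mathbf u+\nabla p=\nu\Delta\mathbf u,\qquad \nabla\cdot\mathbf u=0,\qquad \mathbf u|_{r=r_i}=\Omega_ir_i\mathbf e_\vartheta,\qquad \mathbf u|_{r=r_o}=\Omega_or_o\mathbf e_\vartheta. \tag{1.1}
$$
Both $\mathbf u$ and $p$ are periodic in $z$, so the rotation of the walls is the only source of energy.

### 1.1 Torque enhancement in Taylor–Couette flow

The laminar solution is the circular Couette flow $\mathbf u_C=(Ar+B/r)\mathbf e_\vartheta$. Let $\mathcal T$ be the torque exerted by a solution $\mathbf u$ on either cylinder, and let $\mathcal T_C$ be the laminar torque at the same parameters. We set
$$
Nu=\frac{\mathcal T}{\mathcal T_C},\qquad Re=\frac{|\Omega_o-\Omega_i|\,r_o^2}{\nu},\qquad \eta=\frac{r_i}{r_o}.
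$$
The work done by the walls equals the dissipation, and $\Delta\mathbf u_C=0$. Writing $\mathsf S$ for the symmetric gradient, we therefore have
$$
Nu=1+\frac{\int|\operatorname{curl}(\mathbf u-\mathbf u_C)|^2}{2\int|\mathsf S\mathbf u_C|^2}. \tag{1.2}
$$

The dependence of $Nu$ on $Re$ is the central quantitative question about this flow (Eckhardt et al., 2007; Grossmann et al., 2016). Rigorous work has mostly produced upper bounds, of the form $Nu\le C\,Re$ at large $Re$ (Nickerson, 1969; Constantin, 1994; Ding and Marensi, 2019; Kumar, 2022).

Much less is known from below. Non-laminar solutions have been obtained by bifurcation and degree arguments (Velte, 1966; Yudovich, 1966; Chossat and Iooss, 1994; Bian et al., 2026a), but these do not show that $Nu$ becomes large. In plane Couette flow, the steady states recently constructed at all large Reynolds numbers by Bian et al. (2026b) have $Nu-1$ of order $Re^{-1/2}$. This leaves the following question.

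**Question 1.1 (Unbounded torque enhancement).** *Is $Nu$ unbounded over the solutions of (1.1)? Can it grow as a positive power of $Re$?*

### 1.2 Main result

We answer both parts affirmatively.

**Theorem 1.2 (Main result: construction).** *Fix $0<a<1/2$. There is $C>1$ with the following property. For every sufficiently large $Re$, there is a Taylor–Couette system with Reynolds number $Re$, axial period between $r_o/C$ and $Cr_o$, and*
$$
\eta=Re^{-1/(8+a)},\qquad C^{-1}\eta^2\le-\Omega_i/\Omega_o\le C\eta^2,
$$
*for which (1.1) has a smooth solution satisfying*
$$
Nu\ge C^{-1}\eta^{-a/2}|\log\eta|^{-8}.
$$
*In particular, for every $\gamma<1/34$ and all sufficiently large $Re$, there is a steady solution with $Nu\ge Re^\gamma$.*

**Remark 1.1.** The radius ratio changes with $Re$. For any prescribed number $M$ we obtain one apparatus with $Nu>M$, but we do not prove that $Nu$ is unbounded in a fixed apparatus. We make no claim of stability.

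The solution is Couette flow plus a small stationary inertial wave, which creates a Stokes layer on each wall. A slip of amplitude $\epsilon$ along a wall with angular velocity $\Omega$ produces a Reynolds stress of order $\epsilon^2\sqrt{\nu/|\Omega|}$, whose sign is set by that of $\Omega$. Between counter-rotating walls, the wave can therefore carry angular momentum from one layer to the other much faster than viscosity does. The fluxes at the two walls balance when $\Omega_i/\Omega_o$ is of order $-\eta^2$.

The wave must cross a critical layer, where it forms closed streamlines. We do not resolve this layer. We prescribe the advecting field as an input and estimate the advected fields as outputs, as Kumar (2024) does for a passive vector, and then find a fixed point. Energy estimates are enough because the critical layer of a stationary wave lies where the centrifugal force vanishes.

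### 1.3 Comparison with experiments and asymptotic theories

Turbulent experiments at fixed $\eta$ find exponents near $0.77$ (Grossmann et al., 2016). Matched asymptotics and computation also give power laws for Taylor vortices (Deguchi, 2023). Our exponent is much smaller than these, and our solutions are of a different kind.

The ingredients of the mechanism are known at a formal level. The Reynolds stress of a Stokes layer drives Tollmien–Schlichting waves (Lin, 1955), whose large-amplitude form was studied by Smith and Burggraf (1985). Closed streamlines suppress absorption at a critical layer (Batchelor, 1956; Benney and Bergeron, 1969). Inertial waves on a rigid rotation solve the nonlinear inviscid equations (Long, 1953; Dritschel, 1991). The closest work is that of Deguchi (2017) and Deguchi and Dong (2024), who found and explained a linear instability of Taylor–Couette flow in which an inviscid mode interacts with a viscous wall layer. Our contribution is an exact nonlinear solution whose amplitude is large enough for such a wave to dominate the torque.

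### 1.4 Organization of the paper

Section 2 reduces (1.1) under helical symmetry. Section 3 fixes the parameters and the class of inputs. Section 4 estimates the advected fields, Section 5 constructs the Stokes layers, and Section 6 assembles the output flow. We prove Theorem 1.2 in Section 7 and list some open problems in Section 8.

## 2. Helical Formulation

Take $r_i=1$ and $r_o=R$. For $k>0$ put
$$
\xi=\vartheta+kz,\qquad N=1+k^2r^2,\qquad \mathbf h=\mathbf e_z-kr\,\mathbf e_\vartheta .
$$
All functions depend only on $(r,\xi)\in\mathcal A=(1,R)\times\mathbb R/2\pi\mathbb Z$. The operators $\nabla$, $\operatorname{div}$ and $\Delta$ are the three-dimensional ones, so $|\nabla f|^2=f_r^2+Nf_\xi^2/r^2$.

Unless indicated, integrals are over $\mathcal A$ with measure $r\,\mathrm dr\,\mathrm d\xi$, and $\|\cdot\|$ is the $L^2$ norm. We write $\bar f$ for the mean in $\xi$, $f^\circ=f-\bar f$, and $f_j(r)$ for the Fourier coefficients. Finally,
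$$
\mathcal Df=\operatorname{div}(N^{-1}\nabla f),\qquad \{f,g\}=\frac{f_rg_\xi-f_\xi g_r}{r}.
$$

We seek $\mathbf u=N^{-1}(\mathbf h\times\nabla\psi-kH\mathbf h)$, that is,
$$
u_r=-\frac{\psi_\xi}{r},\qquad u_\vartheta=\frac{\psi_r+k^2rH}{N},\qquad u_z=\frac{k(r\psi_r-H)}{N}. \tag{2.1}
$$
This field is divergence free, and $\mathbf u\cdot\nabla f=\{\psi,f\}$.

**Proposition 2.1.** *Let $\psi\in W^{2,4}$, $H\in H^1\cap L^\infty$ and $q\in L^4$ satisfy, in distributions,*
$$
\{\psi,H\}=\nu(N\mathcal DH-2q), \tag{2.2a}
$$
$$
\{\psi,q\}+2k^4N^{-2}HH_\xi=\nu\mathcal D(Nq), \tag{2.2b}
$$
$$
\mathcal D\psi=q-2k^2N^{-2}H, \tag{2.2c}
$$
$$
\overline{q\psi_\xi}+\nu rN^{-1}(N\bar q)'=0. \tag{2.2d}
$$
*Suppose that on each wall $\psi$ and $\psi_r$ are constant and $H=r\psi_r$. Then (2.1) is a smooth solution of (1.1), and the angular velocity of each wall is the value of $\psi_r/r$ there.*

*Proof.* Direct differentiation and (2.2c) give $\operatorname{curl}\mathbf u=kN^{-1}\mathbf h\times\nabla H+q\mathbf h$. This field again has the form (2.1), so the same formula gives its curl. We obtain
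$$
\operatorname{curl}\mathbf u\times\mathbf u+\nu\operatorname{curl}\operatorname{curl}\mathbf u
=-\frac kN\big[\{\psi,H\}-\nu(N\mathcal DH-2q)\big]\mathbf h-F_1\nabla r-F_2\nabla\xi,
$$
where
$$
F_1=\frac{k^2HH_r}{N}+q\psi_r-\frac{\nu (Nq)_\xi}{r},\qquad F_2=\frac{k^2HH_\xi}{N}+q\psi_\xi+\frac{\nu r(Nq)_r}{N}.
$$
The bracket vanishes by (2.2a). Equation (2.2b) says that $\partial_rF_2=\partial_\xi F_1$, and (2.2d) says that $\bar F_2=0$. The right-hand side is therefore the gradient of a single-valued function of $(r,\xi)$.

Thus $\mathbf u$ is an $H^1$ weak solution with periodic pressure, and (2.1) gives the boundary values. Steady weak solutions with smooth data in three dimensions are smooth (Galdi, 2011). ∎

For $d>0$, the system has the laminar solution
$$
\sigma=1-\frac{1+d}{r^2},\qquad \psi_0'=r\sigma,\quad\psi_0(1)=0,\qquad H_0=r^2\sigma,\qquad q_0=\frac2N .
$$

## 3. Parameters and the Input Flow

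### 3.1 The inertial wave

In the variable $x=kr$, with $N=1+x^2$, consider
$$
\mathsf L\varphi=\frac1x\Big(\frac{x\varphi'}{N}\Big)'-\frac{\varphi}{x^2}+\Big(\frac4N+\frac4{N^2}\Big)\varphi .
$$
By Bessel's equation, $\mathsf L\varphi=0$ for
$$
\varphi(x)=\tfrac{2}{3\sqrt3}\big[\sqrt3x\,J_0(\sqrt3x)+J_1(\sqrt3x)\big],
$$
and $\varphi\sim x$ at the origin. This function is negative when $\sqrt3x$ is the first positive zero $3.83\ldots$ of $J_1$. Its first positive zero $K_*$ is therefore less than $\sqrt5$.

Let $\hat\varphi\sim1/x$ be a second solution, so that $x(\varphi'\hat\varphi-\varphi\hat\varphi')=2N$. Put
$$
\mathcal G(x,x')=\tfrac12\big[\varphi(x)\hat\varphi(x')-\hat\varphi(x)\varphi(x')\big],\qquad \varphi^\sharp(x)=\int_0^x\mathcal G(x,x')\,x'\,\mathrm dx'.
$$
Then $\mathsf L\varphi^\sharp=1$. Since $\varphi'(K_*)<0$, we have $\hat\varphi(K_*)<0$, and hence $\varphi^\sharp(K_*)>0$.

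For $K$ near $K_*$, define
$$
\Psi_K=\varphi-\frac{\varphi(K)}{\varphi^\sharp(K)}\varphi^\sharp,\qquad \Gamma(K)=\frac{\Psi_K'(K)^2}{4(1+K^2)} .
$$
Fix $K_-<K_*<K_+<\sqrt5$ so close together that $\varphi(K_-)>0>\varphi(K_+)$ and, on $[K_-,K_+]$,
$$
\varphi^\sharp(K)>0,\qquad \Gamma(K)>0,\qquad \int_0^K\Psi_K\,x\,\mathrm dx>0. \tag{3.1}
$$
Then fix $0<D_-<D_+$ such that
$$
D_+^{-1/2}<\Gamma(K)<D_-^{-1/2}\quad\text{on }[K_-,K_+]. \tag{3.2}
$$

### 3.2 Choice of the parameters

Let $R=Re^{1/(8+a)}$. For $K\in[K_-,K_+]$ and $D\in[D_-,D_+]$, set
$$
k=\frac KR,\qquad d=\frac D{R^2},\qquad \epsilon=\frac1{R^2(\log R)^4},\qquad Y_0=(\log R)^2 .
$$
Thus $d\asymp k^2$, $\epsilon=o(d)$ and $1\le N\le6$. With $\langle j\rangle=1+|j|$, define
$$
U_j(\phi)=\sup_r\Big(|\phi_j'|+\frac{|j||\phi_j|}{r}\Big),\qquad
[\phi]=\sum_j\langle j\rangle^{3/4}U_j(\phi)+\frac{\|\phi_{r\xi}\|+\|\phi_{\xi\xi}/r\|}{R}.
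$$
Let $\mathcal X$ be the set of real $\phi$ such that
$$
\phi^\circ=0\text{ on both walls},\qquad \bar\phi(1)=\bar\phi'(1)=0,\qquad [\phi]\le C_0\epsilon,\qquad \|\phi\|_{W^{2,4}}\le M .
$$
This is a compact convex subset of $C^1(\overline{\mathcal A})$. The constant $C_0$ and the number $M=M(R)$ are chosen in Section 7.

An *input* is a triple $(\phi,K,D)\in\mathcal X\times[K_-,K_+]\times[D_-,D_+]$. To it we attach
$$
\psi=\psi_0+\phi,\qquad \Omega_i=\bar\psi'(1)=-d,\qquad \Omega_o=\frac{\bar\psi'(R)}R=1+O(R^{-2}),\qquad \nu=(\Omega_o-\Omega_i)R^{-6-a}.
$$
The Reynolds number is then exactly $Re$, and $\nu\asymp k^{6+a}$.

All estimates below are uniform over inputs as $R\to\infty$. The constants in $\lesssim$ do not depend on $M$, and they do not depend on $C_0$ once $R$ is large in terms of $C_0$. We write $A\lessapprox B$ if $A\le C_\tau R^\tau B$ for every $\tau>0$.

Put $\ell=r-1+d$ and $m=\ell/r$. We use repeatedly that
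$$
|\sigma|\lesssim m\lesssim|\sigma|+d/r,\qquad \|d/m\|\lesssim k,\qquad |\nabla\phi|=o(d),\qquad\|\nabla\phi_\xi\|\lesssim k. \tag{3.3}
$$
We also use the Poincaré and Hardy inequalities
$$
\|g\|\lesssim R\|\nabla g\|\ \text{ if }g|_{r=R}=0,\qquad \|g/\ell\|\lesssim(\log R)\|\nabla g\|\ \text{ if }g|_{r=1}=0 .
$$

### 3.3 A label for the streamlines

**Lemma 3.1.** *There is $\rho\in C^1(\overline{\mathcal A})$, with values in $[1,R]$ and equal to $r$ on both walls, which is constant for $r\le1+2d$ and a smooth function of $\psi$ for $r\ge1+2d$. Writing $\nabla\rho=\dot\rho\,\nabla\psi$, we have*
$$
\begin{gathered}
|\rho-r|\lesssim d,\qquad |\nabla(\rho-r)|+|\dot\rho\,\psi_0'-1|\lesssim d/\ell,\qquad \ell|\dot\rho|+\ell^2|\nabla\dot\rho|\lesssim1,\\
|\nabla\rho|\lesssim\rho_r,\qquad |\rho_\xi|\lesssim d/m,\qquad \|\ell\nabla\rho_\xi\|\lesssim k .
\end{gathered}\tag{3.4}
$$

*Proof.* For $r\ge1+d$ we have $r-1\le\psi_0'\le2(r-1)$ and $\psi_0''\asymp1$. Also $|\phi|\le o(d)(r-1)$. So for $r\ge1+2d$ there is a unique $\rho_1=r+o(d)$ with $\psi_0(\rho_1)=\psi$, and $|\nabla\psi|\asymp\psi_r\asymp\ell$ there.

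Choose a smooth nondecreasing function $\Pi$ with
$$
\Pi(y)=1\ \text{ for }y\le1+3d,\qquad \Pi(y)=y+e\,\frac{y-1}{R-1}\ \text{ for }y\ge1+4d,
$$
and $|\Pi'|+d|\Pi''|\lesssim1$. Here $e=o(d)$ is chosen so that $\Pi(\rho_1)=R$ on the outer wall.

Set $\rho=\Pi(\rho_1)$, extended by $1$ to $r\le1+2d$. Then $\dot\rho=\Pi'(\rho_1)/\psi_0'(\rho_1)$, and (3.4) follows from the chain rule and (3.3). ∎

Since $\{\psi,\rho\}=0$, for every Lipschitz $g$ and every $f\in H^1$ we have
$$
\int g(\rho)\{\psi,f\}=0. \tag{3.5}
$$

## 4. Estimates on the Advected Fields

Fix an input. Put $L=\log N$, so that $|\nabla L|\lesssim k^2r$, $\Delta L=4k^2/N^2$, and
$$
N\mathcal Df=\Delta f-\nabla L\cdot\nabla f,\qquad \mathcal D(Nf)=\operatorname{div}(\nabla f+f\nabla L).
$$

### 4.1 The derivative along the flow

**Lemma 4.1.** *Let $f\in H^1$ be constant on each wall and satisfy*
$$
\{\psi,f\}+S=\nu(\Delta f+\operatorname{div}\mathbf F+F_0).
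$$
*If $0\le\chi(r)\le1$ and $|\chi'|\lesssim1/r$, then*
$$
\|\chi mf_\xi\|\lesssim d\|\chi\nabla f\|+\|\chi S\|+\sqrt\nu\,\big(\|\nabla f\|+\|\mathbf F\|+\|\sigma\mathbf F_\xi\|+\|rF_0\|\big).
$$
*Here $\mathbf F_\xi$ is obtained by differentiating the cylindrical components of $\mathbf F$.*

*Proof.* Test the equation with $yf_\xi$, where $y=\chi^2\sigma$. This is justified by mollifying in $\xi$. We have $\{\psi,f\}=\sigma f_\xi+O(d|\nabla f|)$. Since $\int y\,\partial_\xi|\nabla f|^2=0$, the right-hand side becomes
$$
\nu\int\big(-y'f_rf_\xi-y'(\mathbf F\cdot\mathbf e_r)f_\xi+y\,\mathbf F_\xi\cdot\nabla f+yF_0f_\xi\big).
$$
Now $|y'|\lesssim1/r$ and $|f_\xi|\le r|\nabla f|$. This gives the estimate for $\|\chi\sigma f_\xi\|$, and (3.3) lets us replace $\sigma$ by $m$. ∎

### 4.2 Estimate on $H$

Eliminate $q$ from (2.2a) using (2.2c). We define $H$ by
$$
\{\psi,H\}=\nu\mathcal R,\qquad \mathcal R:=N\mathcal DH-2\mathcal D\psi-\frac{4k^2H}{N^2},\qquad H=r\bar\psi'\text{ on the walls}. \tag{4.1}
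$$
For $v\in H^1_0$,
$$
\int\Big(-N\mathcal Dv+\frac{4k^2v}{N^2}\Big)v=\|\nabla v\|^2+2k^2\|v/N\|^2. \tag{4.2}
$$
So (4.1) has a unique solution in $H^1$. Write
$$
H=H_*+\tilde H,\qquad H_*=H_0(\rho)+c_1(\rho-1),\qquad c_1=\frac{R\bar\phi'(R)}{R-1}=O(d).
$$
Then $\tilde H\in H^1_0$ and $\{\psi,H_*\}=0$.

**Proposition 4.2.** *We have*
$$
\|\nabla\tilde H\|\lesssim k,\qquad\|m\tilde H_\xi\|\lesssim k^3,\qquad\|\tilde H\|_\infty\lessapprox k,
$$
*and $|\langle\mathcal R,g\rangle|\lesssim k\|\nabla g\|$ for $g\in H^1_0$.*

*Proof.* By (3.4), $|H_*-H_0|\lesssim rd$ and $|\nabla(H_*-H_0)|\lesssim d/m$. Since $\mathcal R$ vanishes for the laminar solution,
$$
\mathcal R=N\mathcal D\tilde H-\frac{4k^2\tilde H}{N^2}+\operatorname{div}\mathbf F+F_0,\qquad \mathbf F=\nabla(H_*-H_0)-\frac{2\nabla\phi}{N},
$$
where $|\mathbf F|+R|F_0|\lesssim d/m$ and $\|\sigma\mathbf F_\xi\|\lesssim k$. Testing with $\tilde H$ gives the first bound, and with it the bound on $\mathcal R$. Lemma 4.1, with the lower-order terms in $\tilde H$ added to $F_0$, gives the second.

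For the third, test with $v=(\pm\tilde H-t)_+$, where $t\ge0$. Let $\alpha(t)$ be $k^2$ times the measure of $\{v>0\}$. By (4.2), for every small $\tau>0$,
$$
\|\nabla v\|^2\lesssim\|\mathbf 1_{v>0}\,d/m\|^2\lesssim\min\big(k^2,k^{-2}\alpha(t)\big)\le k^{2-4\tau}\alpha(t)^\tau .
$$
The Sobolev inequality $\|v\|_{L^p}\lesssim R^{2/p}\|\nabla v\|$ now yields
$$
\alpha(t')\le\Big(\frac{Ck^{1-2\tau}}{t'-t}\Big)^p\alpha(t)^{p\tau/2},\qquad t'>t .
$$
Take $p>2/\tau$. The iteration of Stampacchia (1965) then gives $\alpha(C'k^{1-2\tau})=0$. ∎

In particular, $|H|\lessapprox r^2m+k$.

### 4.3 Estimate on the interior vorticity

Let $\mathcal H$ consist of the $H^1$ functions that vanish at $r=R$ and are constant at $r=1$. Put
$$
\mathfrak B(f,g)=\int g\{\psi,f\}+\nu\int N^{-1}\nabla(Nf)\cdot\nabla g .
$$

This form is coercive on $\mathcal H$. To see this, let $v=1-\frac{11}{20}L$. Since $N\le6$, we have $0<v\le1$. For $g\in\mathcal H$, Picone's inequality and two integrations by parts give
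$$
\|\nabla g\|^2\ge\int\nabla v\cdot\nabla\frac{g^2}{v}
=\frac{11}{20}\Big(\int\frac{g^2\Delta L}{v}+\int_{r=1}\frac{g^2L'}{v}\,\mathrm d\xi\Big)
\ge-\frac{11}{20}\int\nabla L\cdot\nabla g^2 .
$$
Hence $\mathfrak B(g,g)\ge\frac\nu{11}\|\nabla g\|^2$.

Define $q^I=q_0+\omega$, with $\omega\in\mathcal H$, by
$$
\mathfrak B(q^I,g)=-\int2k^4N^{-2}HH_\xi\,g\qquad(g\in\mathcal H). \tag{4.3}
$$
Then $q^I$ satisfies (2.2b). Radial test functions show that it also satisfies (2.2d).

Write $\omega=\omega_*+\tilde q$, where $\omega_*=2k^2(r^2-\rho^2)/N$. This function vanishes on the walls, and
$$
|\omega_*|\lesssim k^4r,\qquad\|\nabla\omega_*\|+\|\sigma\nabla\omega_{*,\xi}\|\lesssim k^3 .
$$
Since $q_0+\omega_*=2-2k^2\rho^2/N$, the remainder solves
$$
\{\psi,\tilde q\}+S=\nu\mathcal D(N\omega),\qquad S=2k^4N^{-2}\big(HH_\xi-2\rho^2\phi_\xi\big). \tag{4.4}
$$
On each circle $\rho$ is a function of $\psi$, so $\bar S=0$. Moreover,
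$$
HH_\xi-2\rho^2\phi_\xi=H\tilde H_\xi+\tilde H\,H_{*,\xi}+\big[(2\rho+c_1)H_*\dot\rho-2\rho^2\big]\phi_\xi ,
$$
and the bracket is $O(r^2d/\ell)$ by (3.4). Therefore
$$
|S|\lessapprox k^4\Big(r^2+\frac km\Big)E,\qquad E=m|\tilde H_\xi|+\frac{d|\tilde H|}{\ell}+\frac{d^2}{m},\qquad \|E\|\lessapprox k^3 . \tag{4.5}
$$
In particular, $\|S\|\lessapprox k^5$ and $\|S\|_{r\le3}\lessapprox k^6$.

In $\int S\tilde q$ we may replace $\tilde q$ by $\tilde q^\circ$, which vanishes at $r=1$. Use the one-dimensional Hardy inequality where $m\le k$, and Poincaré's inequality in $\xi$ where $m\ge k$. This gives
$$
\Big|\int_{r\le2}S\tilde q\Big|\lessapprox k^8\|\nabla\tilde q\|_{r\le2}+k^6\|m\tilde q_\xi\|_{r\le2},\qquad
\Big|\int_{r\ge2}S\tilde q\Big|\lessapprox k^5\|m\tilde q_\xi\|. \tag{4.6}
$$

**Proposition 4.3.** *We have $\|\nabla\omega\|+\|\nabla\tilde q\|\lessapprox k^{1-a}$ and $\|m\tilde q_\xi\|\lessapprox k^{3-a}$.*

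*Proof.* Let $X=\|\nabla\tilde q\|$. Apply Lemma 4.1 with $\mathbf F=\nabla\omega_*$ and $F_0=\operatorname{div}(\omega\nabla L)$. This gives $\|m\tilde q_\xi\|\lessapprox k^2X+k^5$.

Testing (4.3) with $\tilde q$ and using (4.6), we get
$$
\nu X^2\lessapprox\nu k^3X+k^7X+k^{10}.
$$
Since $\nu\asymp k^{6+a}$, both claims follow. ∎

### 4.4 Estimate on the mean fluxes

For a radial function $g$, set $\|g\|_*=\|g''\|+\|g'/\ell\|$.

**Proposition 4.4.** *For radial $g$,*
$$
\Big|\int g\{\psi,H\}\Big|\lesssim\nu k^3\|g\|_*,\qquad \Big|\int g\{\psi,q^I\}\Big|\lessapprox\nu k^{3-a}\|g\|_* . \tag{4.7}
$$
*Consequently, $\|\bar\omega\|\lessapprox k^{3-a}$.*

*Proof.* The function $G=g(r)-g(\rho)$ belongs to $H^1_0$. We have
$$
|g'(r)-g'(\rho)|\le\int_{|y-r|\le Cd}|g''(y)|\,\mathrm dy,
$$
so (3.4) gives $\|\nabla G\|\lesssim d\|g\|_*$. By (3.5), we may replace $g$ by $G$ in both integrals in (4.7). The first bound then follows from Proposition 4.2.

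For the second, (4.3) gives
$$
\int G\{\psi,q^I\}=-\nu\int N^{-1}\nabla(N\omega)\cdot\nabla G+\int2k^4N^{-2}HH_\xi\,g(\rho).
$$
Proposition 4.3 bounds the first term as required.

Let $n=1/N(r)-1/N(\rho)$, which vanishes on the walls. Note that $2k^2N^{-2}HH_\xi=-\{1/N,H^2/2\}$, and that the bracket of a function of $\rho$ with $H^2$ integrates to zero. The second term therefore equals
$$
-k^2\int g(\rho)\{n,H^2/2\}=k^2\int n\,g'(\rho)\,\dot\rho\,H\{\psi,H\}=\nu k^2\langle\mathcal R,\,n\dot\rho Hg'(\rho)\rangle .
$$
By (3.4), $|n\dot\rho|+\ell|\nabla(n\dot\rho)|\lesssim k^2d/m$. Hence
$$
|n\dot\rho H|\lessapprox d,\qquad|\nabla(n\dot\rho H)|\lessapprox d/\ell+k^2|\nabla\tilde H| .
$$
Also,
$$
\|g'\|_\infty+\|g'(\rho)/\ell\|+\|g''(\rho)\nabla\rho\|\lesssim\|g\|_* ,
$$
where the last norm is estimated by changing variables along $r$ and using $|\nabla\rho|^2\lesssim\rho_r$. So the second term is $\lessapprox\nu k^5\|g\|_*$, which proves (4.7).

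Finally, choose $g$ with $g(R)=0$ and
$$
g'(r)=\frac Nr\int_1^r\frac{\bar\omega}{N}\,y\,\mathrm dy .
$$
Hardy's inequality in the variable $r^2-1$ gives $\|g\|_*\lesssim\|\bar\omega\|$. With this test function, (4.3) reads $\nu\|\bar\omega\|^2=\int g\{\psi,q^I\}$. The last claim follows from (4.7). ∎

### 4.5 Estimate near the inner cylinder

**Proposition 4.5.** *We have $\|m\tilde q_\xi\|_{r\le2}\lessapprox k^{4-a}$.*

*Proof.* Let $\chi_1$ be a cutoff function of $\rho$, equal to $1$ for $r\le3$ and to $0$ for $r\ge6$. Put $X=\|\chi_1\nabla\tilde q\|$. Lemma 4.1, with a radial cutoff supported in $r\le3$, gives
$$
\|m\tilde q_\xi\|_{r\le2}\lessapprox k^2X+k^{4-a/2}. \tag{4.8}
$$
Propositions 4.3 and 4.4 give $\|\tilde q\|_{2\le r\le6}\lessapprox k^{3-a}$ and $\|\omega\|_{r\le6}\lessapprox k^{1-a}$.

Test (4.3) with $\chi_1^2\tilde q$. The transport term $\int\chi_1^2\tilde q\{\psi,\tilde q\}$ vanishes because $\chi_1$ is constant on streamlines. Since $|\nabla L|\lesssim k^2$ on $r\le6$,
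$$
X^2\lessapprox k^{3-a}X+k^{6-2a}+\nu^{-1}\Big|\int S\chi_1^2\tilde q\Big| .
$$
By (4.5), (4.6) and (4.8), the last integral is $\lessapprox k^8X+k^{10-a}$. Thus $X\lessapprox k^{2-a}$, and (4.8) finishes the proof. ∎

We collect these estimates in the form needed later. Set
$$
V=\frac{4k^2}{N}+\frac{4k^2}{N^2},\qquad f=\omega-\frac{2k^2(H-H_0)}{N^2}+V\phi . \tag{4.9}
$$
Then
$$
f_\xi=\tilde q_\xi-\frac{2k^2}{N^2}\tilde H_\xi+\Big[V-\frac{4k^2\rho\dot\rho}{N}-\frac{2k^2(2\rho+c_1)\dot\rho}{N^2}\Big]\phi_\xi .
$$
By (3.4), the bracket is $O(k^2/(r\ell))$. Hence
$$
\|mf_\xi\|\lessapprox k^{3-a},\qquad\|mf_\xi\|_{r\le2}\lessapprox k^{4-a}. \tag{4.10}
$$

## 5. Construction of the Stokes Layers

The field $q^I$ does not enforce the no-slip condition. We correct it with solutions of
$$
\{\psi,b\}=\nu\mathcal D(Nb). \tag{5.1}
$$
Let $t=\int_1^r\sqrt N\,\mathrm dr/r$ and $T=t(R)$. In this variable, (5.1) becomes
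$$
\frac{r\psi_r}{N}b_\xi-\frac{\psi_\xi}{\sqrt N}b_t=\nu\,(b_{tt}+b_{\xi\xi}+\alpha_1b_t+\alpha_0b),
$$
with bounded radial coefficients $\alpha_0,\alpha_1$.

For the wall of radius $w\in\{1,R\}$, put
$$
\Theta_w=\frac{H_0(w)}{N(w)},\qquad \varsigma_w=\operatorname{sgn}\Theta_w,\qquad \kappa_w=\sqrt{\frac{\nu}{|\Theta_w|}},\qquad \delta_w=\sqrt{\frac{\nu}{|\sigma(w)|}},\qquad Y=\frac{|t-t(w)|}{\kappa_w}.
$$
Thus $\varsigma_1=-1$, $\varsigma_R=1$ and $\kappa_R\le\kappa_1\asymp k^{2+a/2}$. For $Y\le3Y_0$ we have $|\mathrm dr|=(1+o(1))\delta_w\,\mathrm dY$.

Dropping the index $w$, the equation near that wall is
$$
\varsigma\beta_\xi-\beta_{YY}-\kappa^2\beta_{\xi\xi}=A_1\beta_\xi+A_2\beta_Y+A_3\beta, \tag{5.2}
$$
where
$$
A_1=\frac{\Theta-r\psi_r/N}{|\Theta|},\qquad A_2=\pm\Big(\frac{\phi_\xi}{\kappa\sqrt N|\Theta|}+\kappa\alpha_1\Big),\qquad A_3=\kappa^2\alpha_0 .
$$
We multiply the $A_i$ by a cutoff equal to $1$ for $Y\le2Y_0$ and to $0$ for $Y\ge3Y_0$, and we consider (5.2) on $Y>0$.

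Let $\mu_0=1$. For $j\ne0$, let $\mu_j=(i\varsigma j+\kappa^2j^2)^{1/2}$, with positive real part. Define
$$
|F|_1=\int_0^\infty e^{Y/4}|F|\,\mathrm dY,\qquad \|\beta\|_{\mathcal B}=\sum_j\langle j\rangle^{3/4}\big(|\beta_j|_1+|\mu_j|^{-1}|\beta_j'|_1\big).
$$
Since $\sup_Ye^{Y/4}|\beta_j|\le|\beta_j'|_1$ and $|\mu_j|\lesssim\langle j\rangle$, interpolation gives $\|e^{Y/4}\beta\|_{L^4}\lesssim\|\beta\|_{\mathcal B}$.

Let $\mathcal S$ be the space of pairs $s=(s^1,s^R)$ of real, mean-zero functions of $\xi$, with norm $|s|=\sum_j\langle j\rangle^{3/4}(|s^1_j|+|s^R_j|)$.

**Proposition 5.1.** *For $s\in\mathcal S$ and each wall, (5.2) has a unique solution $\beta^w$ of finite $\mathcal B$-norm such that*
$$
\int_0^\infty\beta_j^we^{-\kappa|j|Y}\mathrm dY=s^w_j\qquad(j\neq0).
$$
*It satisfies*
$$
\Big\|\beta^w-\sum_{j\ne0}s_j^w(\mu_j+\kappa|j|)e^{-\mu_jY+ij\xi}\Big\|_{\mathcal B}=o(1)|s|. \tag{5.3}
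$$
*Moreover, there is $b[s]=b^1+b^R+b^{\rm rem}\in L^4$, linear in $s$, which solves (5.1) and satisfies (2.2d) in place of $q$. Here*
$$
b^w=\frac{\chi(Y/Y_0)\,\beta^w}{N(w)\delta_w},\qquad b^{\rm rem}\in\mathcal H,\qquad\|\nabla b^{\rm rem}\|\le R^{-100}|s|,
$$
*and $\chi$ is a fixed cutoff equal to $1$ on $[0,1]$ and supported in $[0,2)$.*

*Proof.* First replace the right-hand side of (5.2) by a given function $F$.

For $j\ne0$, take the solution with kernel $e^{-\mu_j|Y-Y'|}/(2\mu_j)$ and add a multiple of $(\mu_j+\kappa|j|)e^{-\mu_jY}$ to meet the integral condition. For $j=0$, integrate twice from infinity. Since $\operatorname{Re}\mu_j\ge|\mu_j|/\sqrt2$ and $|\mu_j|^2\gtrsim\langle j\rangle$,
$$
\|\beta\|_{\mathcal B}\lesssim|s|+\sum_j\langle j\rangle^{-1/4}|F_j|_1 .
$$

Next put $u_n=Y_0\big(U_n(\phi)+\kappa_1\mathbf 1_{n=0}\big)/d$. Our choice of parameters gives $\sum_n\langle n\rangle^{3/4}u_n=o(1)$. For $n\ne0$ we have both $|\phi_n|\lesssim r\kappa YU_n$ and $|n||\phi_n|\le rU_n$. Also $r/|\Theta|\lesssim1/d$ in either layer. Therefore
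$$
|A_{1,n}|+|A_{3,n}|\lesssim u_n,\qquad|A_{2,n}|\lesssim\min(\langle n\rangle,\kappa^{-1})\,u_n .
$$
If $j=n+l$, then $|\mu_l|\lesssim\langle l\rangle^{1/2}+\kappa|l|$ and Peetre's inequality give
$$
\langle j\rangle^{-1/4}\big(\langle l\rangle+\min(\langle n\rangle,\kappa^{-1})|\mu_l|\big)
\lesssim\langle j\rangle^{-1/4}\big(\langle l\rangle+\langle n\rangle\langle l\rangle^{1/2}\big)
\lesssim\langle n\rangle^{3/4}\langle l\rangle^{3/4}.
$$
The right-hand side of (5.2) thus contributes $o(1)\|\beta\|_{\mathcal B}$. A Neumann series gives existence, uniqueness and (5.3). Approximation by Fourier polynomials shows that the equation also holds in distributions, with the transport term in divergence form.

The error $E^w=\{\psi,b^w\}-\nu\mathcal D(Nb^w)$ consists of terms containing a derivative of $\chi$. It is supported in $Y_0\le Y\le2Y_0$, and its $H^{-1}$ norm is at most $R^Ce^{-Y_0/4}|s|$. Define $b^{\rm rem}\in\mathcal H$ by
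$$
\mathfrak B(b^{\rm rem},g)=-\sum_w\langle E^w,\,g-g|_{r=w}\rangle\qquad(g\in\mathcal H).
$$
Coercivity gives the bound on $b^{\rm rem}$, and $b[s]$ solves (5.1).

By (5.1), the left-hand side of (2.2d) for $b[s]$ is independent of $r$. Testing with a radial $g$ whose derivative is supported in $[2,3]$ shows that it is zero. ∎

## 6. Choice of the Output Flow

### 6.1 The wave equation

For $F$ with $\bar F=0$, we define $\Phi F$ and $\lambda\in\mathbb C$ as follows. The function $y=\Phi F$ has zero mean and solves
$$
(\mathcal D+V)y=F+\Lambda,\qquad\Lambda=2k\operatorname{Re}(\lambda e^{i\xi}),\qquad y=0\text{ on both walls},\qquad y_1'(1)=0 .
$$

**Lemma 6.1.** *This problem is uniquely solvable, and*
$$
[\Phi F]+|\lambda|\lesssim\sum_j\langle j\rangle^{3/4}\|F_j\|_{L^1(\mathrm dr)}, \tag{6.1}
$$
$$
[\Phi F]+|\lambda|\lesssim(\log R)^{1/2}\|mF_\xi\|+d^{-3/4}\|mF_\xi\|_{r\le2}. \tag{6.2}
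$$

*Proof.* We first show that, for $j\ge1$,
$$
|y_j'(r)|+\frac{j|y_j(r)|}r\lesssim\int_1^Re^{-(j-1)|t-t'|}|F_j(r')|\,\mathrm dr'. \tag{6.3}
$$

For $j=1$, the solution is
$$
y_1(r)=\int_1^r\mathcal G(kr,kr')\,(F_1(r')+k\lambda)\,r'\,\mathrm dr'. \tag{6.4}
$$
At $r=R$, the coefficient of $\lambda$ is $k^{-1}(\varphi^\sharp(K)+o(1))$. So the condition $y_1(R)=0$ determines $\lambda$. The behavior of $\varphi$ and $\hat\varphi$ at the origin gives $|\lambda|\lesssim\|F_1\|_{L^1(\mathrm dr)}$ and (6.3).

For $j\ge2$, write $y_j=N^{1/4}v$. Then
$$
v_{tt}-j^2v+Wv=r^2N^{-1/4}F_j,\qquad|W|\lesssim e^{-2(T-t)}. \tag{6.5}
$$
Let $v^-$ and $v^+$ be the homogeneous solutions with value $0$ and unit inward derivative at $t=0$ and $t=T$, respectively. The Volterra equations for these solutions give
$$
|v^-_t|+j|v^-|\lesssim e^{jt},\qquad|v^+_t|+j|v^+|\lesssim e^{j(T-t)},
$$
$$
\Big|v^-(t)-\frac{\sinh jt}{j}\Big|\lesssim\frac{e^{jt}}{j^2}\int_0^t|W|\,\mathrm dt'.
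$$
Hence $v^-(t)\gtrsim e^{jt}/j$ at $t=T$ if $j$ is large, and at $t=T-C$ for all $j\ge2$.

For the remaining finitely many $j$, write $N^{1/4}v^-=r^2\chi_j$. Then $(r^5\chi_j'/N)'=(j^2-4)r^3\chi_j$, so $\chi_j$ is positive and increasing. This transfers the lower bound from $T-C$ to $T$.

The Wronskian is thus $\gtrsim e^{jT}/j$, and the Green's function satisfies $|\partial_tG_j|+j|G_j|\lesssim e^{-j|t-t'|}$. Since $r'/r\le e^{|t-t'|}$, we obtain (6.3).

By (6.3) and Minkowski's inequality, the second part of $[\Phi F]$ is $\lesssim(\sum_j|j|\|F_j\|^2_{L^1(\mathrm dr)})^{1/2}$. This and (6.3) prove (6.1).

For (6.2), apply the Cauchy–Schwarz inequality in $r'$ and then in $j$. The integral $\int e^{-2(j-1)|t-t'|}m^{-2}\,\mathrm dr'/r'$ is bounded as follows:

- over $r'\ge2$, it is $\lesssim1/j$ for $j\ge2$ and $\lesssim\log R$ for $j=1$;
- over $r'\le2$, it is $\lesssim\min(d^{-1},j^{-1}d^{-2})$.

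It remains to note that $\sum_{j\ge1}j^{-1/2}\min(d^{-1},j^{-1}d^{-2})\lesssim d^{-3/2}$. The second part of $[\Phi F]$ is bounded by the same calculation without the exponential. ∎

By (4.10) and (6.2),
$$
[\Phi f^\circ]\lessapprox k^{5/2-a}, \tag{6.6}
$$
and the same bound holds for the associated multiplier. Since $a<1/2$, both are $o(\epsilon)$.

### 6.2 The no-slip condition

**Proposition 6.2.** *There is a unique $s\in\mathcal S$ with $s^1_1=\epsilon$ such that $y=\Phi(f^\circ+b[s]^\circ)$ satisfies $y_r=0$ on both walls. Moreover, $[y]\lesssim\epsilon$ and*
$$
s_1^R=-\frac\epsilon2\Psi_K'(K)+o(\epsilon),\qquad \sum_{j\ge2}j^{3/4}(|s^1_j|+|s^R_j|)=o(\epsilon), \tag{6.7}
$$
$$
\lambda=-\frac{\epsilon\,\varphi(K)}{2\varphi^\sharp(K)}+o(\epsilon),\qquad \int_1^Ry_1\,r\,\mathrm dr=\frac{\epsilon}{2k^3}\Big(\int_0^K\Psi_K\,x\,\mathrm dx+o(1)\Big). \tag{6.8}
$$

*Proof.* We compute the wall derivatives of $\Phi b[s]^\circ$, up to errors $o(1)|s|$ in $\mathcal S$. The term $b^{\rm rem}$ is negligible by (6.2).

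Let $j\ge2$. The Poisson kernel of (6.5) at the inner wall is $v^+(t)/v^+(0)$, which is $O(e^{-jt})$. Its difference from $\sinh j(T-t)/\sinh jT$ vanishes at both ends and has bounded derivative, because $\int|W|\,\mathrm dt\lesssim1$. The kernel therefore equals $e^{-jt}+O(t)$ for $t\le1$, uniformly in $j$. The same argument applies at the outer wall.

By the normalization of $b^w$, the layer $b^1$ contributes $-s^1_j$ to the derivative at $r=1$, and $b^R$ contributes $s^R_j$ at $r=R$. By (6.3), each layer contributes only $O(1/R)|\beta_j^w|_1$ at the opposite wall.

For $j=1$ we use (6.4). The layer $b^R$ contributes $s_1^R$ to the derivative at $r=R$, and $o(1)|s|$ to $\lambda$. The layer $b^1$ contributes $-s^1_1\varphi(K)/(2\varphi^\sharp(K))+o(1)|s|$ to $\lambda$. For $r\ge\sqrt R$, the solution it generates is
$$
\frac{s_1^1}{2k}\Psi_K(kr)+o(r)|s| ,
$$
and this expansion may be differentiated once.

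The conditions on $s$ are therefore an $o(1)$ perturbation of the triangular system
$$
s_1^1=\epsilon,\qquad s_1^R+\tfrac12\Psi_K'(K)s_1^1=0,\qquad s^1_j=s^R_j=0\quad(j\ge2).
$$
By (6.6), the additional data coming from $f$ are $o(\epsilon)$. This gives the unique solution $s$, together with (6.7) and (6.8). The bound on $[y]$ follows from (6.1). ∎

From now on $b=b[s]$ for this $s$. By (5.3), the Fourier modes of $\beta^w$ other than $j=\pm1$ have total $\mathcal B$-norm $o(\epsilon)$. This includes the mean.

### 6.3 The mean flow

Put $\zeta=\bar\omega+\bar b$ and $\mathcal E=\nu^{-1}\overline{\{\psi,H\}}$. Proposition 4.4 and (5.3) give $\|\zeta\|_{L^1(\mathrm dr)}=o(\epsilon)$. Define radial functions $Z$ and $y_0$ by
$$
\big(r(r\zeta-Z')\big)'=\frac{r(2\zeta+\mathcal E)}{N},\qquad Z(1)=Z(R)=0, \tag{6.9}
$$
$$
ry_0'=\int_1^r(N\zeta+2k^2Z)\,r'\,\mathrm dr',\qquad y_0(1)=0. \tag{6.10}
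$$
Differentiation shows that $\hat h=ry_0'-NZ$ satisfies
$$
N\mathcal D\hat h=2\zeta+\mathcal E,\qquad\mathcal Dy_0=\zeta-\frac{2k^2\hat h}{N^2},\qquad\hat h=ry_0'\text{ on the walls}. \tag{6.11}
$$

To estimate $Z$, let $g$ be radial with $\Delta g=Z$ and $g(1)=g(R)=0$. Integrating this equation gives
$$
|rg'|\lesssim R\|Z\|,\qquad r|g|\lesssim R^2\|Z\|,\qquad\|g/N\|_*\lesssim R^2\|Z\| .
$$
Testing (6.9) with $g$, we find
$$
\|Z\|^2=-\int r\zeta g'-\int(2\zeta+\mathcal E)\frac gN .
$$
By (4.7), $k^2\|Z\|\lesssim\|\zeta\|_{L^1(\mathrm dr)}+k^3$. Then (6.10) gives
$$
\sup|y_0'|\lesssim\|\zeta\|_{L^1(\mathrm dr)}+k^2\|Z\|=o(\epsilon).
$$

The *output* is $\phi^{\rm out}=y_0+y$.

## 7. Proof of Theorem 1.2

### 7.1 The fixed point

We have shown that $[\phi^{\rm out}]\le C\epsilon$, with $C$ independent of $C_0$ once $R$ is large. Choose $C_0=C$.

The $L^4$ norms of $f$ and $b$ are bounded in terms of $R$ alone. Elliptic regularity and (6.10) then bound $\|\phi^{\rm out}\|_{W^{2,4}}$ independently of $M$. Choose $M$ to be this bound. Thus $\phi^{\rm out}\in\mathcal X$.

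Put $I=\int\Lambda\psi_\xi$, and let $\pi_K,\pi_D$ be the nearest-point projections onto $[K_-,K_+]$ and $[D_-,D_+]$. Consider the map
$$
(\phi,K,D)\longmapsto\big(\phi^{\rm out},\ \pi_K(K-\operatorname{Re}\lambda),\ \pi_D(D-I)\big).
$$

This map is continuous in the topology of $C^1\times\mathbb R^2$. The problems (4.1) and (4.3) do not involve $\rho$, and their solutions depend continuously on the input in $H^1$ by coercivity.

Along a convergent sequence of inputs, $s$, $\beta^w$, $b^{\rm rem}$, $\lambda$ and $\phi^{\rm out}$ remain bounded. The equation bounds each $(\beta^w_j)''$ in $|\cdot|_1$. So a subsequence converges mode by mode, with $b$ converging weakly in $L^4$ and $\phi^{\rm out}$ strongly in $C^1$. The limits have finite norms by Fatou's lemma. They solve the linear problems of Sections 5 and 6 for the limiting input, because the transport term can be written in divergence form. Uniqueness for those problems gives continuity.

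Schauder's theorem now provides a fixed point. At this point $y_0=\bar\phi$. By (6.11) and (4.1), both $\hat h$ and $\bar H-H_0$ solve
$$
N\mathcal Dh-\frac{4k^2h}{N^2}=2\mathcal D\bar\phi+\mathcal E
$$
with the same boundary values. They agree by (4.2).

Set $q=q^I+b$. Combining (4.9), (6.11) and the equation for $y$, we obtain
$$
\mathcal D\psi=q-2k^2N^{-2}H+\Lambda. \tag{7.1}
$$
Equations (2.2b), (2.2d) and the boundary conditions of Proposition 2.1 hold by construction. If $\Lambda=0$, then (7.1) is (2.2c), and (4.1) becomes (2.2a). It remains to show that $\lambda=0$.

By (6.8), $\operatorname{Re}\lambda$ is negative when $K=K_-$ and positive when $K=K_+$. A fixed point cannot lie at either endpoint, so $\operatorname{Re}\lambda=0$.

### 7.2 The balance of angular momentum

Multiply (7.1) by $\psi_\xi$ and integrate. Since $\int\psi_\xi\mathcal D\psi=0$,
$$
I=-\int\psi_\xi b-\int\psi_\xi q^I+\int\frac{2k^2}{N^2}\psi_\xi H .
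$$
For radial $g$ we have $\int r^{-1}g'\psi_\xi F=\int g\{\psi,F\}$. Apply (4.7) with $g=r^2/2$, for which $\|g\|_*\lesssim R$, and with $g=1/N$, for which $\|g\|_*\lesssim k$. The last two integrals are $o(\nu)$. The contribution of $b^{\rm rem}$ is also $o(\nu)$.

Consider the layer at the wall $w$. There $|\phi_j|\lesssim\delta_wYU_j(\phi)$ for $j\neq0$. The modes $|j|\ge2$ therefore contribute to $\int\psi_\xi b^w$ at most
$$
Cw\delta_w\sum_{|j|\ge2}|j|\,U_j(\phi)\,|\beta^w_j|_1=w\delta_w\,o(\epsilon^2).
$$

For $j=1$, put $\mu=e^{i\varsigma_w\pi/4}$. By (5.3), $\beta_1^w=s_1^w\mu e^{-\mu Y}+o(\epsilon)$ in $|\cdot|_1$. Integrate the equation for $\phi_1$ twice from the wall, where $\phi_1=\phi_1'=0$. The terms other than $b_1^w$ change $\phi_1'$ by $o(\epsilon)$ across the layer. Hence
$$
\phi_1=\delta_w\Big[s_1^w\Big(Y-\frac{1-e^{-\mu Y}}{\mu}\Big)+o(\epsilon)Y\Big].
$$
With $\mu^*$ denoting the complex conjugate,
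$$
\operatorname{Re}\ i\int_0^\infty\Big(Y-\frac{1-e^{-\mu Y}}{\mu}\Big)\mu^*e^{-\mu^*Y}\mathrm dY
=\operatorname{Re}\ i\Big(\frac1{\mu^*}-\frac1{\mu+\mu^*}\Big)=-\frac{\varsigma_w}{\sqrt2}.
$$
It follows that
$$
-\int\psi_\xi b^w=\frac{2\sqrt2\,\pi\,w\,\delta_w}{N(w)}\big(\varsigma_w|s_1^w|^2+o(\epsilon^2)\big).
$$

Now $\delta_1=R\sqrt{\nu/D}$ and $\delta_R=(1+o(1))\sqrt\nu$. Moreover,
$$
\frac{R\sqrt\nu\,\epsilon^2}{\nu}\asymp\frac{R^{a/2}}{(\log R)^8}\longrightarrow\infty .
$$
Adding the two layers and using (6.7), we arrive at
$$
I=2\sqrt2\,\pi R\sqrt\nu\,\epsilon^2\big(\Gamma(K)-D^{-1/2}+o(1)\big).
$$
By (3.2), $I<0$ if $D=D_-$ and $I>0$ if $D=D_+$. A fixed point therefore has $I=0$.

Since $\operatorname{Re}\lambda=0$,
$$
0=I=4\pi k\,\operatorname{Im}\lambda\ \operatorname{Re}\int_1^R\phi_1\,r\,\mathrm dr .
$$
The last factor is positive by (6.8) and (3.1). Thus $\lambda=0$, and Proposition 2.1 gives a smooth solution of (1.1).

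### 7.3 Putting everything together

The solution has radius ratio $1/R$, axial period $2\pi R/K$ and Reynolds number $Re$. Its rotation ratio is $\Omega_i/\Omega_o=-(1+o(1))D/R^2$.

The Couette flow with these wall speeds has $B=-1+o(1)$. Hence
$$
2\int|\mathsf S\mathbf u_C|^2=\int\frac{4B^2}{r^4}\lesssim1 .
$$
The curl of $\mathbf u_C$ is a constant multiple of $\mathbf e_z$, and $\operatorname{curl}\mathbf u\cdot\mathbf h=Nq$. So (1.2) gives $Nu\gtrsim\|q^\circ\|^2_{r\ge2}$.

By Proposition 4.3, $\|\omega^\circ\|_{r\ge2}=o(1)$. By (5.3), (6.7) and (3.1), $\int_0^1|\beta_1^R|\,\mathrm dY\gtrsim\epsilon$. The Cauchy–Schwarz inequality then gives
$$
\|(b^R)^\circ\|^2\gtrsim\frac{R\epsilon^2}{\delta_R}\asymp\frac{R^{a/2}}{(\log R)^8}.
$$
Therefore $Nu\gtrsim R^{a/2}(\log R)^{-8}$.

Finally, $R^{a/2}=Re^{a/(16+2a)}$, and this exponent tends to $1/34$ as $a\to1/2$. This proves Theorem 1.2. ∎

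## 8. Conclusion and Future Outlook

We constructed steady solutions of the Taylor–Couette problem whose torque exceeds the laminar torque by a power of the Reynolds number. The additional torque is carried by a wave between the two Stokes layers, and the velocity field remains close to Couette flow.

The thin inner cylinder serves to weaken the centrifugal coupling in the critical layer. With a fixed radius ratio, that coupling would have to be controlled uniformly in the viscosity. A wave of fixed amplitude would then give a Nusselt number of order $Re^{1/2}$, which suggests the following problem.

**Question 8.1 (Fixed apparatus).** *Is there a fixed radius ratio for which (1.1) has solutions with $Nu\gtrsim Re^{1/2}$ as $Re\to\infty$?*

Our proof also uses a slight counter-rotation, which places the critical layer where the laminar azimuthal velocity vanishes. The instability described by Deguchi (2017) occurs without counter-rotation.

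**Question 8.2 (Centrifugally stable flows).** *Is $Nu$ unbounded when the inner cylinder is exactly at rest, or in the quasi-Keplerian regime?*
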